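\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\Vs}{\mathcal V_{sing}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Limiting absorption principle for a hybrid resonance:\\ optimal rate, Dini coefficients and all frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

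\begin{document}
\maketitle

\begin{abstract}
We consider the equation of a hybrid plasma resonance, whose leading coefficient vanishes and changes sign on an interface. In any dimension, and in the absence of trapped modes, we prove that the solution operators converge in norm as the absorption $\nu$ tends to zero. The coefficients need a Dini condition across the interface and no regularity along it. The Dini condition cannot be replaced by any weaker modulus of continuity. For H\"older exponents above $1/2$ we obtain the optimal rate $\nu^{1/2-s}$ in $H^s$, $0\le s<1/2$. The limit is characterized by a jump condition. For Lipschitz coefficients and a closed interface, there is no trapped mode at any real frequency, and uniqueness holds without any regularity assumption on the flux.

\smallskip\noindent\emph{Keywords:} limiting absorption principle, hybrid resonance, degenerate elliptic equation, convergence rate, unique continuation.
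\end{abstract}

\section{Introduction}
A hybrid resonance occurs in a cold magnetized plasma where the diagonal of the dielectric tensor vanishes. In two dimensions the magnetic field then solves a problem of the form
\begin{equation}\label{eq:P}
P_\nu u^\nu:=-\dv\big((\alpha\A+i\nu\T)\nabla u^\nu\big)-qu^\nu=f\ \text{ in }D,\qquad u^\nu\in H^1_0(D),
\end{equation}
see \cite[Appendix A]{KP}. The tensors $\A,\T$ are Hermitian and positive definite, $\nu>0$ measures the absorption, and $q=\pm\omega^2$, where $\omega$ is the frequency. The real function $\alpha$ changes sign across an interface $I$. As $\nu\to0+$, the solution develops a logarithmic singularity and a jump on $I$.

For the underlying Maxwell system, this limit was analysed in a slab by Despr\'es, Imbert-G\'erard and Weder \cite{DIW}, and in one dimension by Despr\'es, Imbert-G\'erard and Lafitte \cite{DIL}. Formulations of the limiting problem were proposed in \cite{CD,NCDC,CKP}.

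The strongest result on \eqref{eq:P} known to us is due to Kachanovska and Peillon \cite{KP}. They work in the plane, with a $C^3$ loop $I$, with $\alpha$ equal to the signed distance near $I$, and with $\A,\T\in C^{1,1}$. For each $f\in L^2$ they prove that $u^\nu$ converges in $H^s$, $s<1/2$. The limit is the only solution whose flux through $I$ lies in $H^{1/2}(I)$ and is related in a specific way to the jump of its regular part. Their proof is written for $\omega=0$ and a domain with a hole. In \cite[Section 6.2]{KP} it is extended to the frequencies at which the Neumann problems on both sides of $I$ are well-posed. This leaves four questions.
\begin{enumerate}
\item Do the solution operators converge in norm, and at what rate?
\item How much regularity of the coefficients and of the interface is needed?
\item Does the principle hold at the excluded frequencies?
\item Can the condition that the flux lie in $H^{1/2}(I)$ be dropped, as anticipated in \cite[Section 2.2]{KP}?
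\end{enumerate}
We address these questions in every dimension $d\ge2$. In the setting of \cite{KP}, our results give
\[
\|u^\nu-u^+\|_{H^s}\le C_s\,\nu^{1/2-s}\|f\|_{L^2},\qquad 0\le s<1/2,
\]
for \emph{every} real $\omega$, with or without a hole, and the exponent is optimal. Norm convergence persists under a transversal Dini condition, which allows Lipschitz interfaces and interfaces that meet $\partial D$. It can fail for every modulus of continuity that is not Dini.

Several ideas are taken from earlier work. Controlling the flux by the absorption and then dualizing against Neumann problems is the strategy of \cite{KP}. We replace the regularity theory of \cite{BG}, used there, by Widman's hole-filling \cite{W}, in spaces of Agmon--H\"ormander type \cite{AH}. The jump condition and its use for uniqueness come from \cite{CKP,KP}. Our estimate for negative frequencies is a positive commutator argument in the spirit of Mourre \cite{Mo}, and of the radial point estimates available for smooth coefficients \cite{V}. The unique continuation argument follows the two steps of Mazzeo \cite{Ma}: vanishing to infinite order, then a Carleman estimate.

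Section \ref{s:set} contains the setting and the results. Section \ref{s:sub} treats the problems on the two sides of $I$. We prove convergence in Section \ref{s:lap} and identify the limit in Section \ref{s:lim}. Section \ref{s:lip} concerns Lipschitz coefficients, and Section \ref{s:opt} optimality.

\section{The problem, notation, principal results}\label{s:set}
\subsection{The geometry and the coefficients}
\begin{assumption}\label{a:geo}
The set $D\subset\R^d$, $d\ge2$, is bounded, open and connected. The function $\alpha$ is real and Lipschitz, and $q\in L^\infty(D;\R)$. The tensors $\A,\T$ are bounded, measurable, Hermitian and uniformly positive definite. There are a non-empty, relatively compact open subset $\Sigma$ of a smooth Riemannian manifold of dimension $d-1$, and a bi-Lipschitz map
\[
\Psi:(-1,1)\times\Sigma\to\Omega:=\{\mathbf x\in D:|\alpha(\mathbf x)|<1\}
\]
onto $\Omega$, such that $\alpha(\Psi(x,y))=x$.
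\end{assumption}
The width of $\Omega$ is a normalization, since a constant factor can be moved from $\A$ to $\alpha$. We set $I=\{\alpha=0\}$, $D_p=\{\alpha>0\}$ and $D_n=\{\alpha<0\}$. The imaginary part of the form of $P_\nu$ is coercive, so \eqref{eq:P} is well-posed for $\nu>0$.

\emph{On $\Omega$ we always use the coordinates $(x,y)$ and the measure $dx\,dy$.} There $\A$ stands for $|\det\Psi'|\,\Psi'^{-1}\A\Psi'^{-t}$, likewise $\T$, and $q,f$ are multiplied by $|\det\Psi'|$. This preserves the weak form of \eqref{eq:P} and replaces all norms by equivalent ones. The index $1$ denotes the $x$-component, and $\mathbf e_1$ the corresponding unit vector.

\begin{assumption}\label{a:dini}
There are tensors $\A_0(y),\T_0(y)$ and bounded non-decreasing functions $\mu,\tilde\mu$ such that, on $\Omega$,
\[
|\A(x,y)-\A_0(y)|\le\mu(|x|),\quad |\T(x,y)-\T_0(y)|\le\tilde\mu(|x|),\qquad \int_0^1\frac{\mu(r)}r\,dr<\infty,\quad \tilde\mu(0+)=0 .
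\]
\end{assumption}
We write $a_{11}=(\A_0)_{11}$. No continuity in $y$, and none away from $I$, is required. Two of our theorems use the following stronger condition.

\begin{assumption}\label{a:lip}
$\Sigma$ is a closed manifold and $\A$ is Lipschitz in $(x,y)$ on $\Omega$. In the original coordinates, $\A$ is locally Lipschitz in $D$.
\end{assumption}

\begin{remark}
(i) Let $\alpha\in C^{1,\theta}(\ol D)$ and $\A,\T\in C^{0,\theta}(\ol D)$, $0<\theta\le1$, with $\alpha\neq0$ on $\partial D$ and $\nabla\alpha\ne0$ on $I\neq\emptyset$. The flow of a smooth transversal vector field gives smooth coordinates $(t,y)$ near $I$ with $\partial_t\alpha>0$. Then $(\alpha,y)$ are $C^{1,\theta}$ coordinates. So Assumptions \ref{a:geo} and \ref{a:dini} hold with $\mu=\tilde\mu=Cr^\theta$, and Assumption \ref{a:lip} holds if $\theta=1$. This includes the setting of \cite[Section 6]{KP}.

(ii) With H\"older tensors, Assumptions \ref{a:geo} and \ref{a:dini} also hold for a star-shaped Lipschitz interface $\{|\mathbf x|=\phi(\mathbf x/|\mathbf x|)\}\subset D$, with $\alpha$ a large multiple of $|\mathbf x|/\phi-1$. They hold as well for a cylinder $D=(-2,2)\times\Sigma$ with $\alpha=x$, where $I$ meets $\partial D$.
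\end{remark}

\subsection{Notation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2(D)$, and add a subscript for other sets. The dot product is bilinear. The $H^s$ norm is that of the extension by zero to $\R^d$. We put $V=H^1_0(\Sigma)$, $v(x)=v(x,\cdot)$ and $\D v=(\nabla v,v)$. We fix $\chi\in C_c^\infty(-1,1)$, equal to $1$ on $[-\frac12,\frac12]$, and write $\chi$ also for $\chi(\alpha)$. Constants never depend on $\nu$ or $f$.

Let $\cH$ consist of the functions $v$ on $D\setminus I$ such that $\vartheta(\alpha)v\in H^1_0(D)$ for every Lipschitz $\vartheta$ vanishing near $0$. Gradients of such functions are taken on $D\setminus I$. Define
\begin{gather*}
S_0=\{|\alpha|>\tfrac12\},\qquad S_j=\{2^{-j-1}<|\alpha|\le2^{-j}\}\quad(j\ge1),\\
e_j(v)=\||\alpha|^{1/2}\D v\|_{S_j},\qquad b_j(F)=\||\alpha|^{-1/2}F\|_{S_j}.
\end{gather*}
For $m\in\{1,2,\infty\}$, let $X_m$ be the space of $v\in\cH$ with $(e_j(v))_j\in\ell^m$. The space $X_\infty$ just admits a logarithmic singularity. By Lemma \ref{l:el} below it lies in
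\[
\Vs=\{v\in\cH:\ v,\ \alpha\nabla v\in L^2(D)\}.
\]
For $u\in\Vs$, the equation without absorption reads
\begin{equation}\label{eq:0}
\int_D\alpha\A\nabla u\cdot\ol{\nabla v}-(qu,v)=(f,v)\qquad\text{for all }v\in H^1_0(D).
\end{equation}
If it holds, then $\sigma=x\A\nabla u$ satisfies $\sigma_1\in H^1(-1,1;V')$. We call $g=\sigma_1(0)\in V'$ the \emph{flux} of $u$. If $u\in X_\infty$, then $\|\sigma\|_{\{|x|<r\}}\le Cr^{1/2}$. In that case $g\in L^2(\Sigma)$, and the means of $\sigma_1$ over $(r,2r)$, $(-2r,-r)$ and $(-r,r)$ tend to $g$ weakly in $L^2(\Sigma)$ as $r\to0$.

\subsection{Principal results}
The \emph{limiting problem} is to find $u\in X_\infty$ that satisfies \eqref{eq:0} and
\begin{equation}\label{eq:jump}
u(x)-u(-x)\to-i\pi a_{11}^{-1}g\quad\text{in }L^2(\Sigma),\quad\text{as }x\to0+.
\end{equation}
For the solutions considered in \cite{KP}, the left side tends to the jump of the regular part, so \eqref{eq:jump} is the condition found there. A \emph{trapped mode} is a non-zero solution of the limiting problem with $f=0$. Set
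\[
\eta(\nu)=\nu^{1/2}+\int_0^\nu\frac{\mu(r)}r\,dr+\nu^{1/2}\int_\nu^1\frac{\mu(r)}{r^{3/2}}\,dr+\nu\int_\nu^1\frac{\tilde\mu(r)}{r^2}\,dr .
\]
Assumption \ref{a:dini} gives $\eta(0+)=0$. If $\mu,\tilde\mu\le Cr^\theta$ with $\theta\ne1/2$, then $\eta(\nu)\le C\nu^{\min(\theta,1/2)}$.

\begin{theorem}[Limiting absorption principle]\label{t:lap}
Let Assumptions \ref{a:geo} and \ref{a:dini} hold.
\begin{enumerate}
\item[(a)] Suppose there is no trapped mode. Then for each $f\in L^2(D)$ the limiting problem has a unique solution $u^+$, and for small $\nu>0$
\[
\|u^+\|_{X_\infty}+\|u^\nu\|_{X_\infty}+\nu^{1/2}\|u^\nu\|_{H^1}\le C\|f\|,\qquad \|u^\nu-u^+\|\le C\eta(\nu)\|f\|.
\]
The operators $P_\nu^{-1}$ converge in the norm of $\mathcal L(L^2,H^s)$ for every $s<1/2$. If $\mu,\tilde\mu\le Cr^\theta$ with $\theta>1/2$, then
\begin{equation}\label{eq:rate}
\|u^\nu-u^+\|_{H^s}\le C_s\,\nu^{1/2-s}\|f\|,\qquad0\le s<1/2.
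\end{equation}
\item[(b)] If there is a trapped mode, then $\|P_\nu^{-1}\|_{\mathcal L(L^2)}\to\infty$ as $\nu\to0+$.
\item[(c)] If $q=0$, there is no trapped mode.
\end{enumerate}
\end{theorem}
In particular $u^+$ does not depend on $\T$. Trapped modes solve the homogeneous Neumann problems on both sides of $I$ (Proposition \ref{p:en}), so they can only occur at frequencies excluded in \cite{KP}. For Lipschitz coefficients they do not occur there either.

\begin{theorem}[All frequencies]\label{t:freq}
Let Assumptions \ref{a:geo}--\ref{a:lip} hold. If $q>0$ a.e.\ in $D_n$, or $q<0$ a.e.\ in $D_p$, there is no trapped mode. Hence Theorem \ref{t:lap}(a) applies to $q=\pm\omega^2$ for every $\omega\in\R$.
\end{theorem}

\begin{theorem}[No condition on the flux]\label{t:uni}
Let Assumptions \ref{a:geo}--\ref{a:lip} hold. Let $u\in\Vs$ satisfy \eqref{eq:0}, and let the limit \eqref{eq:jump} hold in the sense of distributions on $\Sigma$. Then $u\in X_\infty$ and $u$ solves the limiting problem.
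\end{theorem}

\begin{theorem}[Optimality]\label{t:opt}
Let $D=\{1<|\mathbf x|<5\}\subset\R^d$, $\alpha=|\mathbf x|-3$ and $q=0$. Each of the following occurs for some $f\in C_c^\infty(D)$ and some scalar radial tensors $\A=\T$ satisfying Assumption \ref{a:geo}.
\begin{enumerate}
\item[(a)] The tensors are smooth, and $\|u^\nu-u^+\|_{H^s}\ge c_s\nu^{1/2-s}$ for $0\le s<1/2$ and small $\nu$.
\item[(b)] Given $0<\theta<1/2$, the tensors are in $C^{0,\theta}$, and $\|u^\nu-u^+\|\ge c\nu^\theta$ for small $\nu$.
\item[(c)] Given any concave modulus of continuity $\mu$ with $\int_0^1\mu(r)\,dr/r=\infty$, the tensors have modulus $C\mu$, and $u^\nu$ has no limit in the sense of distributions.
\end{enumerate}
\end{theorem}

\subsection{A road-map to the proofs}
We first replace $-q$ by $\alpha+i\nu$, which makes the problem coercive on each side of $I$. Put $\cA=\operatorname{diag}(\A,1)$ and $\cT=\operatorname{diag}(\T,1)$, define $\cA_0,\cT_0$ in the same way, and let
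\[
B_\nu(u,v)=\int_{D\setminus I}(\alpha\cA+i\nu\cT)\D u\cdot\ol{\D v}.
\]
For $\nu\ne0$, let $R_\nu f\in H^1_0(D)$ solve $B_\nu(R_\nu f,v)=(f,v)$ for all $v\in H_0^1(D)$. Since $\ol{B_\nu(v,u)}=B_{-\nu}(u,v)$, we have $R_\nu^*=R_{-\nu}$.

We bound $R_\nu$ uniformly, using no regularity at all. We then show that the singular part of $R_\nu f$ has only positive frequencies in $x$, whereas that of $R_{-\nu}h$ has only negative ones. As a result $\partial_\nu R_\nu$ is integrable at $\nu=0$. The same fact yields \eqref{eq:jump}. Finally, $q$ is restored as a compact perturbation.

\section{Problems in sub-domains}\label{s:sub}
Only Assumption \ref{a:geo} is used in this section.

\begin{lemma}\label{l:el}
For $v\in\cH$,
\begin{equation}\label{eq:slice}
\|v(x)\|_\Sigma\le C\sum_{i\le j}e_i(v)\quad(2^{-j-1}\le|x|<1),\qquad \|v\|\le C\sum_j2^{-j/2}e_j(v).
\end{equation}
If $v\in X_1$, the limits $v(0\pm)$ exist in $L^2(\Sigma)$; we put $[v]=v(0+)-v(0-)$. The space $X_\infty$ embeds in $H^s$ for $s<1/2$. Finally, for $f\in L^2(D)$ there is $G^f\in L^2(D)^{d+1}$ such that
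\begin{equation}\label{eq:Gf}
(f,v)=\int_D\alpha G^f\cdot\ol{\D v}\quad(v\in H^1_0(D)),\qquad\|G^f\|\le C\|f\|.
\end{equation}
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality, the integral of $\|\D v(x)\|_\Sigma$ over $2^{-i-1}<|x|<2^{-i}$ is at most $Ce_i(v)$. This gives \eqref{eq:slice} and the existence of $v(0\pm)$.

For $v\in X_\infty$ and $0<h<1/2$, \eqref{eq:slice} gives
\[
\|\chi(\alpha/h)v\|+h\|(1-\chi(\alpha/h))v\|_{H^1}\le Ch^{1/2}|\log h|\,\|v\|_{X_\infty}.
\]
So $v$ lies in the real interpolation space $(L^2,H^1)_{s,2}=H^s$ for $0<s<1/2$.

For $v\in H^1_0(D)$, the identity $\int|\chi v|^2=-2\Re\int x\,\partial_x(\chi v)\ol{\chi v}$ yields $\|v\|\le C\|\alpha\D v\|$. The Riesz theorem then gives \eqref{eq:Gf}.
\end{proof}

The next lemma says that the solution of the Neumann problems decays geometrically away from the shell that carries the data.

\begin{lemma}\label{l:dec}
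Let $|\nu|\le1$, $\rho=|\alpha|+|\nu|$ and $W_\nu=\{v\in\cH:\rho^{1/2}\D v\in L^2\}$. For $G\in L^2$ supported in $S_k$, there is a unique $v\in W_\nu$ with
\begin{equation}\label{eq:neu}
B_\nu(\phi,v)=\int\D\phi\cdot\ol G\qquad\text{for all }\phi\in W_\nu.
\end{equation}
There are $\eps\in(0,1/2)$ and $C$, independent of $\nu,j,k$, such that
\[
\|\rho^{1/2}\D v\|_{S_j}\le C2^{-\eps|j-k|}\|\rho^{-1/2}G\|.
\]
\end{lemma}
\begin{proof}
The problem decouples into $D_p$ and $D_n$. On any subset of either side, the integral of $(\alpha\cA+i\nu\cT)\D v\cdot\ol{\D v}$ has modulus at least $c\int\rho|\D v|^2$, because its real and imaginary parts each have a sign. The Lax--Milgram lemma gives $v$, and $\|\rho^{1/2}\D v\|\le C\|\rho^{-1/2}G\|$.

Let $E(r)=\int_{0<x<r}\rho|\D v|^2$ and $r\le2^{-k-1}$. Take $\phi=v(x,y)-v(2r-x,y)$ for $0<x<r$, and $\phi=0$ elsewhere. Then $\phi\in W_\nu$ and $B_\nu(\phi,v)=0$. Since $\rho(x)\le\rho(2r-x)$, we obtain
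\[
E(r)\le CE(r)^{1/2}\big(E(2r)-E(r)\big)^{1/2},\qquad\text{hence}\qquad E(r)\le\frac{C^2}{1+C^2}E(2r).
\]
The same holds in $D_n$. Iteration proves the estimate for $j\ge k$.

For $j<k$, let $G'$ be supported in $S_j$, and let $v'$ solve \eqref{eq:neu} with $(-\nu,G')$ in place of $(\nu,G)$. Then $\int\D v\cdot\ol{G'}=\int G\cdot\ol{\D v'}$, and the case already proved applies to $v'$.
\end{proof}

\section{The limiting absorption principle for $R_\nu$}\label{s:lap}
\subsection{A stability estimate for measurable coefficients}
\begin{proposition}\label{p:stab}
Under Assumption \ref{a:geo} alone, for $0<|\nu|\le1/2$,
\[
\|R_\nu f\|_{X_\infty}+|\nu|^{1/2}\|\D R_\nu f\|\le C\|f\|.
\]
\end{proposition}
\begin{proof}
Let $\nu>0$; the other case is identical. Let $\|f\|=1$, $u=R_\nu f$ and $F=\alpha G^f$, so that $\sum_jb_j(F)\le C$. The number $M=\|u\|_{X_\infty}$ is finite since $u\in H^1$. The imaginary part of $B_\nu(u,u)=\int F\cdot\ol{\D u}$ gives
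\begin{equation}\label{eq:abs}
\nu\|\D u\|^2\le CM.
\end{equation}
Choose $G$ supported in $S_k$ with $b_k(G)=1$ and $\int\D u\cdot\ol G=e_k(u)$. Let $v$ solve \eqref{eq:neu}. By Lemma \ref{l:dec}, $\|v\|_{X_1}\le C$ and $\|\D v\|\le C\nu^{-1/2}$. With $\chi_\nu=\chi(\alpha/\nu)$, \eqref{eq:slice} then gives $\|\D(\chi_\nu v)\|\le C\nu^{-1/2}$.

The field $\sigma=(\alpha\cA+i\nu\cT)\D u-F$ is orthogonal to $\D((1-\chi_\nu)v)$, because $(1-\chi_\nu)v\in H^1_0(D)$. Also $\|\sigma\|_{\{|\alpha|<\nu\}}\le C\nu(\|\D u\|+1)$. Therefore
\[
e_k(u)=B_\nu(u,v)=\int F\cdot\ol{\D v}+\int\sigma\cdot\ol{\D(\chi_\nu v)}\le C+C\nu^{1/2}\|\D u\|.
\]
With \eqref{eq:abs} this yields $M\le C+CM^{1/2}$. So $M\le C$, and \eqref{eq:abs} completes the proof.
\end{proof}

\subsection{An estimate for negative frequencies}
From now on Assumption \ref{a:dini} is in force. A hat denotes the unitary Fourier transform in $x$, with kernel $e^{-ix\xi}$, of a function extended by zero to $\R\times\Sigma$.

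\begin{lemma}\label{l:neg}
Let $\nu>0$ and $U\in H^1_0(\Omega)$. Let $G=\sum_{j=0}^NG_j$, where $G_j\in L^2$ is supported in $|x|\le2^{-j}$. Suppose that
\begin{equation}\label{eq:model}
\int_\Omega(x\cA_0+i\nu\cT_0)\D U\cdot\ol{\D v}=\int_\Omega xG\cdot\ol{\D v}
\end{equation}
for all $v=e^{ix\xi}\phi(y)$, with $\xi\in\R$ and $\phi\in V$. Then, for $0<R\le\infty$,
\[
\|\widehat{\D U}\|_{(-R,0)\times\Sigma}\le C\sum_j\min(1,2^{-j}R)^{1/2}\|G_j\|,
\]
with $C$ independent of $\nu$, $N$ and $R$.
\end{lemma}
\begin{proof}
We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the norm and product of $L^2(\Sigma)$, and a prime for $\partial_\xi$. Put $\D_\xi\phi=(i\xi\phi,\nabla_y\phi,\phi)$ and $w=\widehat{\D U}=\D_\xi\hat U$. All transforms are smooth in $\xi$, since the supports are bounded in $x$.

Take $\beta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and set
\[
\Gamma_j=(1-\beta(2^{-j}\xi))\hat G_j,\qquad H_j=(\beta(2^{-j}\xi)\hat G_j)',\qquad\Gamma=\sum_j\Gamma_j,\qquad H=\sum_jH_j.
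\]
The function $H_j$ is supported in $|\xi|\le2^{j+1}$. Its $L^2$ norm is at most $C2^{-j}\|G_j\|$, by the support of $G_j$. Hence
\begin{equation}\label{eq:H}
\int_\R|H_j|\,d\xi\le C2^{-j/2}\|G_j\|.
\end{equation}
Equation \eqref{eq:model} becomes
\begin{equation}\label{eq:ode}
\langle\cA_0w'+\nu\cT_0w-\Gamma'-H,\D_\xi\phi\rangle=0\qquad(\phi\in V).
\end{equation}

\textbf{A differential inequality.} By the Lax--Milgram lemma there is a unique $\varrho(\xi)\in V$, smooth in $\xi$, such that $z=\D_\xi\varrho$ satisfies
\[
\langle k,\D_\xi\phi\rangle=0\quad(\phi\in V),\qquad\text{where }k:=\cA_0(w-z)-\Gamma.
\]
Taking $\phi=\hat U-\varrho$ shows that $|w-z|+|k|\le C|\Gamma|$. Differentiating in $\xi$ at fixed $\phi$ gives $\langle k',\D_\xi\phi\rangle=-\langle k,i\phi\,\mathbf e_1\rangle$. With \eqref{eq:ode} we get
\[
\langle\cA_0z',\D_\xi\phi\rangle=\langle H-\nu\cT_0w,\D_\xi\phi\rangle+\langle k,i\phi\,\mathbf e_1\rangle.
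\]
Now take $\phi=\varrho(\xi)$ and use $|\varrho|\le|z|/|\xi|$. The function $n=\langle\cA_0z,z\rangle^{1/2}$ then satisfies
\[
\tfrac12(n^2)'\le-c\nu n^2+Cn\big(|H|+(\nu+|\xi|^{-1})|\Gamma|\big).
\]
As $n\in L^2(\R)$, we can integrate from $-\infty$. For $\xi<0$ this gives $|w(\xi)|\le C\sum_jh_j(\xi)$, where
\[
h_j(\xi)=|\Gamma_j(\xi)|+\int_{-\infty}^\xi\Big(|H_j(t)|+\frac{|\Gamma_j(t)|}{|t|}+\nu e^{-c\nu(\xi-t)}|\Gamma_j(t)|\Big)dt.
\]

\textbf{Bounds on $h_j$.} We have $\|h_j\|_{L^2(-\infty,0)}\le C\|G_j\|$. For the three terms of the integral, this follows respectively from \eqref{eq:H} and the support of $H_j$, from Hardy's inequality, and from Young's inequality.

Now let $-2^{j-1}<\xi<0$. Then $\Gamma_j(\xi)=0$, and on the support of $\Gamma_j$ we have $|t|\ge2^j$, so that $\nu e^{-c\nu(\xi-t)}\le C/|t|$. Hence $h_j(\xi)\le C2^{-j/2}\|G_j\|$. The two bounds together prove the lemma.
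\end{proof}

\subsection{Convergence in norm}
\begin{proposition}\label{p:conv}
There is a compact operator $R_0$ on $L^2(D)$ with $\|R_\nu-R_0\|_{\mathcal L(L^2)}\le C\eta(\nu)$ for $0<\nu\le1/2$. The function $u=R_0f$ satisfies $\|u\|_{X_\infty}\le C\|f\|$,
\begin{equation}\label{eq:ref}
B_0(u,v)=(f,v)\qquad(v\in H^1_0(D)),
\end{equation}
and
\begin{equation}\label{eq:micro}
\|\xi\,\widehat{\chi u}\|_{(-R,0)\times\Sigma}=o(R^{1/2})\qquad\text{as }R\to\infty.
\end{equation}
\end{proposition}
\begin{proof}
Let $\|f\|=\|h\|=1$. Proposition \ref{p:stab} bounds the gradients of $R_{\pm\nu}f$ in two ways. We use the $H^1$ bound on $|x|<\nu$, and the $X_\infty$ bound on the shells that meet $|x|>\nu$.

\textbf{Freezing $\T$.} Let $\tilde R_\nu$ correspond to replacing $\T$ by $\T_0$ on $\Omega$. The resolvent identity and these two bounds give
\[
|((R_\nu-\tilde R_\nu)f,h)|\le\nu\int_\Omega\tilde\mu(|x|)\,|\D R_\nu f|\,|\D\tilde R_{-\nu}h|\le C\nu+C\nu\int_\nu^1\frac{\tilde\mu(r)}{r^2}\,dr.
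\]
So we may assume that $\T=\T_0$ on $\Omega$.

\textbf{Localization.} Let $u^\nu=R_\nu f$, $U=\chi u^\nu$ and $\mathcal M=x\cA+i\nu\cT_0$. Testing the equation with $\chi v$ gives
\[
\int\mathcal M\D U\cdot\ol{\D v}=\int xG^f\cdot\ol{\D(\chi v)}+\int\chi'\big(u^\nu\mathcal M\mathbf e_1\cdot\ol{\D v}-(\mathcal M\D u^\nu)_1\ol v\big).
\]
Since $\chi'$ vanishes for $|x|<1/2$, the right side equals $\int xG^*\cdot\ol{\D v}$ with $\|G^*\|\le C$. So \eqref{eq:model} holds with $G=G^*-(\cA-\cA_0)\D U$. The same two bounds give
\[
\|G\|\le CK(\nu),\qquad K(\nu):=1+\int_\nu^1\frac{\mu(r)}{r^{3/2}}\,dr.
\]
Lemma \ref{l:neg} with $N=0$ and $R=\infty$ shows that $\|\widehat{\D U}\|_{\{\xi<0\}}\le CK(\nu)$.

Let $v^\nu=R_{-\nu}h$ and $\tilde U=\chi v^\nu$. The conjugate of $v^\nu$ solves a problem of the same type with $+\nu$. Therefore $\|\widehat{\D\tilde U}\|_{\{\xi>0\}}\le CK(\nu)$.

\textbf{The derivative in $\nu$.} Differentiating the equation, and using that $\chi=1$ outside $S_0$, we find
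\[
\frac d{d\nu}(R_\nu f,h)=-i\int_D\cT\D u^\nu\cdot\ol{\D v^\nu}=-i\int_{\R\times\Sigma}\cT_0\widehat{\D U}\cdot\ol{\widehat{\D\tilde U}}+O(1).
\]
On each half-line in $\xi$, one factor has norm at most $CK(\nu)$ and the other at most $C\nu^{-1/2}$. Thus $\|\partial_\nu R_\nu\|_{\mathcal L(L^2)}\le C\nu^{-1/2}K(\nu)$. By Fubini's theorem, $\int_0^\nu t^{-1/2}K(t)\,dt\le2\eta(\nu)$. This proves the convergence and the rate. The operator $R_0$ is compact because each $R_\nu$ is.

\textbf{The limit.} By Proposition \ref{p:stab}, $\|u\|_{X_\infty}\le C$, $\alpha\D u^\nu\rightharpoonup\alpha\D u$ in $L^2$, and $\nu\D u^\nu\to0$. This gives \eqref{eq:ref}.

Finally, split $(\cA-\cA_0)\D U$ into its restrictions to the shells $S_j$. Their norms are at most $C\mu(2^{-j})2^{j/2}$. Apply Lemma \ref{l:neg} with the shells $j\ge N$ grouped into one term, and let $N\to\infty$ at fixed $\nu$. We obtain
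\[
R^{-1/2}\|\xi\hat U\|_{(-R,0)\times\Sigma}\le CR^{-1/2}+C\sum_j\mu(2^{-j})\min(1,2^j/R)^{1/2}.
\]
This bound passes to the limit $\nu\to0$. Its right side tends to $0$ as $R\to\infty$, since $\sum_j\mu(2^{-j})<\infty$.
\end{proof}

\section{The limiting problem. Proof of Theorem \ref{t:lap}}\label{s:lim}
\subsection{Behaviour of solutions at the interface}
Equation \eqref{eq:0} is \eqref{eq:ref} with $f$ replaced by $f+(q+\alpha)u$. The next lemma therefore applies to both.

\begin{lemma}\label{l:fatou}
Let $u\in X_\infty$ satisfy \eqref{eq:ref}. Let $g$ be its flux and $\psi=g/a_{11}$. Then
\begin{gather}
B_0(u,v)=(f,v)-(g,[v])_\Sigma\qquad(v\in X_1),\label{eq:green}\\
\big\||x|^{1/2}(\D u-x^{-1}\psi\,\mathbf e_1)\big\|_{S_k}\to0\qquad(k\to\infty).\label{eq:fatou}
\end{gather}
If $g=0$, then $u\in X_1$.
\end{lemma}
\begin{proof}
Test \eqref{eq:ref} with $\vartheta(|\alpha|/r)v$, where $\vartheta$ is $0$ on $[0,1]$, affine on $[1,2]$ and $1$ beyond. As $r\to0$, the means of $\sigma_1$ tend weakly to $g$, and $v(x)\to v(0\pm)$ strongly. This gives \eqref{eq:green}.

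For each $k$, let $G_k$ be any field supported in $S_k$ with $b_k(G_k)=1$, and let $v_k$ solve \eqref{eq:neu} with $\nu=0$ and $G=G_k$. By Lemmas \ref{l:el} and \ref{l:dec},
\begin{equation}\label{eq:vk}
e_j(v_k)\le C2^{-\eps|j-k|},\qquad\|[v_k]\|_\Sigma\le C,\qquad\|v_k\|\le C2^{-\eps k}.
\end{equation}
For these $v_k$, identity \eqref{eq:neu} extends to all $\phi\in X_\infty$. Indeed, replace $\phi(x)$ by $\phi(\pm2r-x)$ on $0<\pm x<r$. The new functions lie in $W_0=X_2$ and are bounded in $X_\infty$. Since $v_k\in X_1$, we may let $r\to0$ by dominated convergence. With \eqref{eq:green} we get
\begin{equation}\label{eq:rep}
\int\D u\cdot\ol{G_k}=(f,v_k)-(g,[v_k])_\Sigma.
\end{equation}
If $g=0$, then $e_k(u)\le C2^{-\eps k}\|f\|$, so $u\in X_1$.

To prove \eqref{eq:fatou}, take $\tilde\psi\in V$ and set $\Lambda=\chi(x)\tilde\psi(y)\log|x|\in X_\infty$. Write $\tilde\psi\cA_0\mathbf e_1=(a_{11}\tilde\psi,h,0)$, where $h$ is a tangential field in $L^2(\Sigma)$. Then
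\[
x\cA\D\Lambda=\chi\,(a_{11}\tilde\psi,h,0)+F,\qquad b_j(F)\le C_{\tilde\psi}\big(\mu(2^{-j})+(1+j)2^{-j}\big).
\]
Integration by parts in $x$ gives
\[
\int\D\Lambda\cdot\ol{G_k}=B_0(\Lambda,v_k)=-(a_{11}\tilde\psi,[v_k])_\Sigma-\int\chi'a_{11}\tilde\psi\,\ol{v_k}+\int F\cdot\ol{\D v_k}+\int\chi h\cdot\ol{\nabla_yv_k}.
\]
The second and third terms tend to $0$ by \eqref{eq:vk}. So does the last one if $h$ is smooth and compactly supported, by integration by parts in $y$. That term is bounded by $C\|h\|_\Sigma$, so by density it tends to $0$ for every $h$.

Subtracting from \eqref{eq:rep}, we find $\limsup_ke_k(u-\Lambda)\le C\|\psi-\tilde\psi\|_\Sigma$. Hence the upper limit in \eqref{eq:fatou} is at most $C\|\psi-\tilde\psi\|_\Sigma$. Since $V$ is dense in $L^2(\Sigma)$, it is $0$.
\end{proof}

\subsection{The jump condition and uniqueness}
\begin{proposition}\label{p:jump}
For every $f\in L^2(D)$, the function $u=R_0f$ satisfies \eqref{eq:jump}.
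\end{proposition}
\begin{proof}
Let $U=\chi u$. Choose $\varphi$ with $0\le\hat\varphi\in C_c^\infty(-2,-1)$ and $\hat\varphi\ne0$. Then $\int\varphi=0$, and $\kappa:=\int_0^\infty\ol\varphi$ is a non-zero multiple of $\int\hat\varphi(\xi)\,d\xi/\xi\neq0$. The Fourier transform of $\log(t+i0)=\log|t|+i\pi\mathbf 1_{t<0}$ is supported in $[0,\infty)$. Hence $\int\log|t|\,\ol{\varphi(t)}\,dt=i\pi\kappa$.

By \eqref{eq:fatou}, for every fixed $t\ne0$,
\[
U(rt)-u(r\operatorname{sgn}t)-\psi\log|t|\to0\quad\text{in }L^2(\Sigma),\quad\text{as }r\to0+.
\]
The norm of this expression is at most $C(1+|\log|t||)$, because $U\in X_\infty$. Dominated convergence gives
\[
\int_\R U(rt)\ol{\varphi(t)}\,dt=\kappa\big(u(r)-u(-r)+i\pi\psi\big)+o(1).
\]
The left side equals $\int\hat U(\xi)\hat\varphi(r\xi)\,d\xi$. Its norm is at most $Cr^{1/2}\|\xi\hat U\|_{(-2/r,0)\times\Sigma}$, which tends to $0$ by \eqref{eq:micro}.
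\end{proof}

\begin{proposition}\label{p:en}
Every solution of the limiting problem satisfies
\begin{equation}\label{eq:heat}
\Im(f,u)=\pi\int_\Sigma a_{11}^{-1}|g|^2.
\end{equation}
If $f=0$, then $g=0$, $u\in X_1$, $[u]=0$, and
\begin{equation}\label{eq:side}
\int_{D_\lambda}\alpha\A\nabla u\cdot\ol{\nabla u}=\int_{D_\lambda}q|u|^2,\qquad\lambda\in\{n,p\}.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:fatou}, there is a sequence $r\to0$ along which $u(\pm r)\in V$ and $r\|\nabla_yu(\pm r)\|_\Sigma\to0$. Let $v_r\in H^1_0(D)$ equal $u$ for $|\alpha|\ge r$ and be affine in $x$ on $[-r,r]$. By \eqref{eq:slice}, $v_r\to u$ in $L^2$. Take $v=v_r$ in \eqref{eq:0}. The integral over $|\alpha|>r$ is real, so
\[
\Im(f,u)=\lim\ \Im\Big[\Big(\frac1{2r}\int_{-r}^r\sigma_1\,dx,\ u(r)-u(-r)\Big)_\Sigma+\int_{|x|<r}\sigma_y\cdot\ol{\nabla_yv_r}\Big].
\]
The last integral is at most $Cr(\|\nabla_yu(r)\|_\Sigma+\|\nabla_yu(-r)\|_\Sigma)$, which tends to $0$. By \eqref{eq:jump}, the first term tends to $i\pi\int a_{11}^{-1}|g|^2$. This proves \eqref{eq:heat}.

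If $f=0$, then $g=0$. So $u\in X_1$ by Lemma \ref{l:fatou}, and $[u]=0$ by \eqref{eq:jump}. Finally, \eqref{eq:side} is \eqref{eq:green} with $v=u\mathbf 1_{D_\lambda}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:lap}}
For $q=-\alpha$, identity \eqref{eq:side} forces $u=0$. With Propositions \ref{p:conv} and \ref{p:jump}, this shows that $R_0f$ is the \emph{unique} solution in $X_\infty$ of \eqref{eq:ref} and \eqref{eq:jump}. For general $q$, put $Q=q+\alpha$. The limiting problem and \eqref{eq:P} are then respectively equivalent to the equations
\[
u=R_0(f+Qu),\qquad u^\nu=R_\nu\big(f+(Q+i\nu)u^\nu\big)\qquad\text{in }L^2(D).
\]

(a) If there is no trapped mode, $1-R_0Q$ is invertible by the Fredholm alternative. By Proposition \ref{p:conv}, for small $\nu$ the operator $1-R_\nu(Q+i\nu)$ is invertible too, and the two inverses differ by $O(\eta(\nu))$. This gives the $L^2$ estimate. The bounds in $X_\infty$ and $H^1$ follow from Propositions \ref{p:stab} and \ref{p:conv}. Since $X_\infty\subset H^s$ for all $s<1/2$, interpolation gives norm convergence in $\mathcal L(L^2,H^s)$.

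If $\theta>1/2$, then $\|u^\nu-u^{\nu/2}\|\le C\nu^{1/2}\|f\|$ and $\|u^\nu-u^{\nu/2}\|_{H^1}\le C\nu^{-1/2}\|f\|$. So $\|u^\nu-u^{\nu/2}\|_{H^s}\le C\nu^{1/2-s}\|f\|$. Summing over $\nu,\nu/2,\nu/4,\dots$ yields \eqref{eq:rate}.

(b) Let $u$ be a trapped mode and $w^\nu=R_\nu Qu$. Then $w^\nu\to R_0Qu=u\ne0$ in $L^2$, whereas $P_\nu w^\nu=Q(u-w^\nu)-i\nu w^\nu\to0$.

(c) If $q=0$ and $f=0$, then \eqref{eq:side} gives $\nabla u=0$ on both sides of $I$. Since $[u]=0$, we have $u\in H^1_0(D)$, and so $u=0$. \qed

\section{Results for Lipschitz coefficients}\label{s:lip}
Assumptions \ref{a:geo}--\ref{a:lip} hold throughout this section. We use a finite smooth partition of unity on $\Sigma$, subordinate to charts, and denote its elements by $\zeta$. In a chart, we absorb the volume density into $\A$, and extend $\A$ to $y\in\R^{d-1}$ as a bounded, Lipschitz, uniformly positive tensor.

\subsection{Proof of Theorem \ref{t:freq}}
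Suppose $q>0$ in $D_n$; the other case is symmetric. Let $u$ solve the limiting problem with $f=0$. By \eqref{eq:side}, $u=0$ in $D_n$. By Proposition \ref{p:en}, $u\in X_1$, $g=0$ and $u(0+)=0$. We must show that $u=0$ in $D_p$.

\textbf{Step 1: $u$ vanishes to infinite order on $I$.} For $x>0$ put $E(x)=\|\D u(x)\|_\Sigma$, and let $N_j=\sum_{i\ge j}e_i(u)$. Then $\|u(x)\|_\Sigma\le\int_0^xE$ and $\int_0^{2^{-j}}E\le CN_j$.

Write $|\cdot|$ for the norm of $L^2(\R^{d-1})$. In a chart, $U=\zeta u$ has zero flux and satisfies
\[
\dv(x\A\nabla U)=h,\qquad|h(x)|\le CxE(x)+C\int_0^xE.
\]
Fix $r=2^{-j}$, $K\ge1$ and $k=K/r$. Let $\Pi$ be a smooth Fourier cutoff in $y$ at scale $k$, which keeps the frequencies below $k$ and removes those above $2k$. Then
\[
|\nabla_y\Pi z|\le2k|\Pi z|,\qquad|z-\Pi z|\le k^{-1}|\nabla_yz|,\qquad|[\Pi,\A]z|\le Ck^{-1}|z|.
\]
Put $m(x)=|\nabla\Pi U(x)|$ and $\sigma=\Pi(x\A\nabla U)$, so that $|\sigma-x\A\nabla\Pi U|\le CxE/k$. The Cauchy data vanish, so $\sigma_1(x)=\int_0^x(\Pi h-\dv_y\sigma_y)$ and $|\Pi U(x)|\le\int_0^xm$. Consequently
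\[
|\sigma_1(x)|\le Cx\int_0^x(km+E),\qquad|\nabla_y\Pi U(x)|\le2k\int_0^xm.
\]
Solving for $\partial_x\Pi U$ in terms of $\sigma_1$ and $\nabla_y\Pi U$, we get
\[
m(x)\le C\int_0^x(km+E)+CE(x)/k.
\]
Gronwall's lemma, applied to $\int_0^xm$, gives $|\Pi U(x)|\le Ce^{CK}rN_j$ for $x\le r$. Adding $U-\Pi U$ and summing over $\zeta$, we obtain
\[
2^{j/2}\|u\|_{S_j}\le Ce^{CK}2^{-j}N_j+CK^{-1}e_j(u).
\]
For $j\ge2$, Caccioppoli's inequality gives $e_j(u)\le C2^{j/2}\|u\|_{S_{j-1}\cup S_j\cup S_{j+1}}$. Summation over $j\ge n$ yields
\[
N_n\le C\big(K^{-1}+e^{CK}2^{-n}\big)N_{n-1}.
\]
As $K$ is arbitrary, $N_n$ decays faster than every geometric sequence. Hence $x^{-\tau}\D u\in L^2(\Omega\cap D_p)$ for all $\tau$.

\textbf{Step 2: a Carleman estimate.} Let $\mathbb S=\Re\A/\A_{11}$, which is real, symmetric and Lipschitz, and let $L_0=\dv(\mathbb S\nabla\cdot)$. We claim that, for $\delta$ small, $\tau$ large, and $v\in H^2$ compactly supported in $0<x<\delta$,
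\begin{equation}\label{eq:carl}
\tau^3\|x^{-\tau-2}v\|^2+\tau\|x^{-\tau-1}\nabla v\|^2\le C\|x^{-\tau}L_0v\|^2.
\end{equation}
The field $Y=\mathbb S\nabla x$ is Lipschitz and $Y_1=1$. With $w=x^{-\tau}v$,
\[
x^{-\tau}L_0v=Q_1w+Q_2w+O(\tau x^{-2}|w|),\qquad Q_1=L_0+\tau^2x^{-2},\qquad Q_2=2\tau x^{-1}Y\cdot\nabla.
\]
Let $J_0=\int x^{-4}|w|^2$ and $J_1=\int x^{-2}\,\mathbb S\nabla w\cdot\ol{\nabla w}$. Integrate by parts, using Rellich's identity for the field $Y/x$. A derivative that falls on $\mathbb S$ or $Y$, rather than on a power of $x$, gains a factor $x\le\delta$. We find
\begin{align*}
2\Re(Q_1w,Q_2w)&=2\tau\big(2\|x^{-1}Y\cdot\nabla w\|^2-J_1+3\tau^2J_0\big)+O(\delta)(\tau J_1+\tau^3J_0),\\
\Re(Q_1w,x^{-2}w)&=-J_1+\tau^2J_0+O(J_0).
\end{align*}
Therefore
\begin{align*}
\|Q_1w+Q_2w\|^2&\ge\|Q_1w\|^2+4\tau\Re(Q_1w,x^{-2}w)+(2-C\delta)(\tau J_1+\tau^3J_0)-C\tau J_0\\
&\ge(2-C\delta)(\tau J_1+\tau^3J_0)-C\tau^2J_0.
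\end{align*}
This implies \eqref{eq:carl}.

\textbf{Step 3: conclusion.} For $x>0$, $u$ is locally in $H^2$. Since $\Im\A$ is antisymmetric and Lipschitz, it contributes only first-order terms to the equation. Hence $|L_0u|\le Cx^{-1}(|\nabla u|+|u|)$.

By Step 1 and a cutoff near $x=0$, \eqref{eq:carl} applies to $v=\chi(x/\delta)u$. For large $\tau$, the terms $x^{-1}(|\nabla v|+|v|)$ are absorbed on the left. What remains is $\|x^{-\tau}u\|_{\{0<x<\delta/2\}}\le C_u(\delta/2)^{-\tau}$. Letting $\tau\to\infty$ shows that $u=0$ for $0<x<\delta/2$.

Since $D$ is connected, every component of $D_p$ meets this set. In $D_p$, $u$ satisfies $|\dv(\alpha\Re\A\,\nabla u)|\le C(|\nabla u|+|u|)$ locally. Solutions of such an inequality, with real, elliptic, locally Lipschitz principal part, vanish on a connected open set once they vanish on a non-empty open subset \cite[Theorem 17.2.6]{H}. So $u=0$ in $D_p$. \qed

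\begin{remark}
For $d\ge3$, Lipschitz continuity cannot be replaced by H\"older continuity in Theorem \ref{t:freq}. Filonov \cite{F} constructs a real uniformly elliptic tensor $\mathbb G$, H\"older continuous of every order below $1$, for which $-\dv(\mathbb G\nabla u)=\omega^2u$ has a compactly supported solution $u\ne0$. If $\operatorname{supp}u\subset D_p$ and $\alpha\A=\mathbb G$ near that support, then $u$ is a trapped mode.
\end{remark}

\subsection{Proof of Theorem \ref{t:uni}}
Let $L=\dv(x\A\nabla\cdot)$, and let $U=\chi\zeta u$, viewed in a chart. The function $xu$ is in $H^1$ on each side of $I$. Its traces vanish because $u\in L^2$, so $xu\in H^1(\Omega)$. It follows that $LU\in L^2$, and that $U$ has flux $\zeta g$. It suffices to show that $U$ belongs to the range of $R_0$.

The vector $Z=(U,x\nabla U)$ is in $L^2$, and $\partial_x(x\partial_{y_k}U)=\partial_{y_k}(U+x\partial_xU)$. Hence
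\begin{equation}\label{eq:nd}
\A_{11}^{-1}LU=\partial_x(x\partial_xU)+\sum_kc_k\cdot\partial_{y_k}Z+c_0\cdot Z,
\end{equation}
with $c_k$ Lipschitz and $c_0$ bounded. In particular $x\partial_xU\in H^1(\R;H^{-1}(\R^{d-1}))$. Its value at $x=0$ is $\zeta g/a_{11}$, since $xU$ vanishes there.

Let $M_\delta$ be a compactly supported mollifier in $y$, and put $U_\delta=M_\delta U$. Friedrichs' lemma \cite[Lemma 17.1.5]{H} states that $[c,M_\delta]\partial_{y_k}Z\to0$ in $L^2$ when $c$ is Lipschitz and $Z\in L^2$. Applying \eqref{eq:nd} to $U$ and to $U_\delta$, we conclude that $LU_\delta\to LU$ in $L^2$.

For fixed $\delta$, the function $x\partial_xU_\delta$ lies in $H^1(\R;H^1(\R^{d-1}))$ and equals $\psi_\delta=M_\delta(\zeta g/a_{11})$ at $x=0$. Thus $U_\delta\in X_\infty$, its flux is $a_{11}\psi_\delta$, and $U_\delta(x)-U_\delta(-x)$ converges in $L^2$ as $x\to0+$. By hypothesis, the limit is $-i\pi\psi_\delta$.

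So $U_\delta$ satisfies \eqref{eq:ref} and \eqref{eq:jump}, with right-hand sides $f_\delta$ that converge in $L^2$. By uniqueness, $U_\delta=R_0f_\delta$. Letting $\delta\to0$ completes the proof. \qed

\section{Optimality. Proof of Theorem \ref{t:opt}}\label{s:opt}
Let $x=|\mathbf x|-3\in(-2,2)$. Let $b(x)\ge-1/2$ be bounded and continuous, with $b=0$ for $x\le0$. Fix $0\le F\in C_c^\infty(1,2)$, $F\ne0$. In the original coordinates, take
\[
\A=\T=\frac{|\mathbf x|^{1-d}}{1+b(x)}\operatorname{Id},\qquad f=-|\mathbf x|^{1-d}F'(x).
\]
The solution is radial, and $\partial_xu^\nu=(1+b)(F+c_\nu)/(x+i\nu)$. The boundary conditions give
\[
c_\nu=-\frac1{Z_\nu}\int_1^2\frac{(1+b)F}{x+i\nu}\,dx,\qquad Z_\nu=\int_{-2}^2\frac{1+b}{x+i\nu}\,dx=-i\pi+\int_0^2\frac{b\,dx}{x+i\nu}+O(\nu).
\]
The integral involving $F$ equals a positive constant plus $O(\nu)$. For $x<0$,
\begin{equation}\label{eq:expl}
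u^\nu=c_\nu\big(\log(x+i\nu)-\log(-2+i\nu)\big).
\end{equation}

(a) Take $b=0$. Then $c_\nu=c_0+O(\nu)$ with $c_0\ne0$. On $-2\nu<x<-\nu$,
\[
u^\nu-u^+=c_0\log(1+i\nu/x)+O(\nu|\log\nu|),
\]
which is bounded away from $0$. Hardy's inequality $\||x|^{-s}v\|\le C_s\|v\|_{H^s}$, valid for $0\le s<1/2$, gives the lower bound.

(b) Take $b=x^\theta$ for $x>0$. Then
\[
Z_\nu-Z_0=-i\nu^\theta\int_0^\infty\frac{t^{\theta-1}}{t+i}\,dt+O(\nu),
\]
and the integral has non-zero imaginary part. So $|c_\nu-c_0|\ge c\nu^\theta$. The claim follows from \eqref{eq:expl} on $-2<x<-1$.

(c) For $x>0$ take $b(x)=\kappa\,\mu(x)\cos\big(\int_x^2\mu(t)\,dt/t\big)$, with $\kappa>0$ small. Since $\mu(t)/t$ is non-increasing, $b$ has modulus of continuity $C\mu$. We have
\[
Z_\nu=-i\pi+\int_\nu^2\frac{b(x)}x\,dx+o(1)=-i\pi+\kappa\sin\Big(\int_\nu^2\frac{\mu(t)}t\,dt\Big)+o(1).
\]
The last integral tends to infinity, so $c_\nu$ has no limit. By \eqref{eq:expl}, neither has $u^\nu$. \qed

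\begin{remark}
Three points are not settled here. At the H\"older exponent $\theta=1/2$ we obtain the rate $\nu^{1/2}|\log\nu|$, and we do not know whether a logarithm is needed. Theorems \ref{t:freq} and \ref{t:uni} are proved for closed interfaces only. Finally, if $\alpha$ is the signed distance to a polygon, Proposition \ref{p:stab} applies, but Assumption \ref{a:dini} need not hold at the corners, and we make no claim about convergence.
\end{remark}

\end{document}
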